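# Coalition graphs: A characterization and a polynomial time recognition algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coalition graphs, also called one-in-one-out graphs, are the graphs having a vertex ordering in which the two end-edges of every induced $P_4$ point the same way. They include the comparability graphs and are perfectly orderable. The complexity of recognizing them is a long-standing open problem, which we settle by the method of implication classes. We merge the implication classes of a graph into extended classes and prove that a graph is a coalition graph if and only if no extended class contains a circuit. The proof rests on a Triangle Lemma in which suns play the part of triangles, and on an analysis of shortest circuits. It yields an $\mathcal O(n+m^2)$ time recognition algorithm for graphs with $n$ vertices and $m$ edges.

## 1 Introduction

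Many classes of perfect graphs are defined by the behaviour of a vertex ordering on induced paths with four vertices. By a theorem of Chvátal [1], a graph is perfectly orderable exactly when it has an ordering $\prec$ in which no induced path $abcd$ satisfies both $a\prec b$ and $d\prec c$. Recognizing these graphs is NP-complete [13]. Hoàng and Reed [8, 9] studied subclasses obtained by restricting the orderings of a $P_4$ further. Several of them, including the $P_4$-comparability and $P_4$-indifference graphs, have efficient recognition algorithms [5, 14, 16]. This paper treats a subclass whose recognition has remained open.

A graph $G=(V,E)$ is a *coalition graph* if it has a vertex ordering $\prec$ such that every induced path $abcd$ satisfies
$$a\prec b\iff c\prec d.$$
We call $\prec$ a *coalition ordering*. Hoàng [7] calls these graphs *one-in-one-out graphs*. They are unrelated to the coalition graphs of domination theory. Every comparability graph is a coalition graph, and every coalition graph is perfectly orderable.

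Le and Podelleck [12] describe the recognition and the characterization of coalition graphs as long-standing open problems; see also [7, 8]. The earlier solutions that we know of concern special classes. Le [11] proved that the co-bipartite coalition graphs are the complements of bipartite permutation graphs. Le and Podelleck [12] gave a polynomial time algorithm for (gem, house, hole)-free graphs and showed that distance-hereditary coalition graphs are comparability graphs. We solve the recognition problem for all graphs, by means of a characterization (see Theorems 5.2 and 5.3).

Our method comes from the theory of comparability graphs [2, 4], in the form that Gao, Huang and Xu [3] used for semicomplete comparability digraphs. One groups ordered pairs of vertices into implication classes and proves a Triangle Lemma that carries a configuration along a class. One then studies a shortest circuit in a union of classes.

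Two new difficulties arise for coalition graphs. Two different classes can determine each other's direction, as happens in the 6-cycle. We handle this by merging them. Three classes can also form a circuit although no two of them do, as happens in the sun on six vertices. We handle this by a Triangle Lemma for suns. The main work is to show that nothing else can go wrong.

Some further ideas are borrowed. The term *wing* is as in Olariu [15], and our forcing relation is the one behind the auxiliary graph method of [12]. Our separable classes are modelled on the separable components of [10, 16]. Orienting a class by its least vertex is in the spirit of the lexicographic method of Hell and Huang [6]. The proofs below do not depend on results from these papers.

In Section 2 we define the classes and examine induced paths on five vertices. Section 3 proves the Triangle Lemma for suns and uses it to orient the classes without directed triangles or directed suns. Section 4 shows that every such orientation is acyclic. Section 5 gives the algorithm and the characterization, and Section 6 lists some open problems.

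## 2 Implication classes and extended classes

We write $x\sim y$ if $x$ and $y$ are adjacent, and $x\not\sim y$ otherwise. The notation $\langle x_1,\dots,x_h\rangle$ always denotes an induced path. The *wings* of $\langle a,b,c,d\rangle$ are $ab$ and $cd$, and $bc$ is its *mid-edge*. We call this path a *witness* of the wing $ab$, with *near vertex* $c$ and *far vertex* $d$. Thus the near vertex is adjacent to exactly one end of the wing, and the far vertex to neither.

Let $Z_G$ be the set of ordered pairs $(x,y)$ such that $xy$ is a wing of some induced $P_4$. Let $\equiv$ be the equivalence relation on $Z_G$ generated by
$$(a,b)\equiv(c,d)\quad\text{for every }\langle a,b,c,d\rangle .$$
Its classes are the *implication classes*, and $[x,y]$ is the class containing $(x,y)$. Reversing all pairs of a class $I$ gives a class $I^{-1}$. If $(x,y)\in I$, then $x$ is a *tail* and $y$ is a *head* of $I$. A *circuit* is a set of pairs $(x_1,x_2),\dots,(x_{k-1},x_k),(x_k,x_1)$ with $k\ge2$.

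**Proposition 2.1.** *Let $I=[a,b]$ for a path $\langle a,b,c,d\rangle$. If the neighbours of $v$ on this path are as shown, then $I$ contains the pair below them.*

| neighbours | $b$ or $a,b$ | $a,c$ or $a,b,c$ | $c$ or $c,d$ | $b,d$ or $b,c,d$ | $a,b,d$ | $a,c,d$ |
|---|---|---|---|---|---|---|
| pair | $(v,b)$ | $(a,v)$ | $(c,v)$ | $(v,d)$ | $(v,a)$ | $(d,v)$ |

**Proof:** Use $\langle v,b,c,d\rangle$, $\langle a,v,c,d\rangle$, $\langle a,b,c,v\rangle$, $\langle a,b,v,d\rangle$, $\langle a,v,d,c\rangle$ and $\langle d,v,a,b\rangle$, respectively. ∎

An implication class $J$ is *separable* if there are disjoint nonempty sets $A,B,A',B'$, with union $S$, such that:

- $J=(A\times B')\cup(B\times A')$;
- $B$ is complete to $B'$, and $A$ is anticomplete to $A'$;
- the set of neighbours in $S$ of each vertex outside $S$ is $\emptyset$, $B\cup B'$ or $S$.

In this case $J^{-1}$ is separable too, and no vertex is both a tail and a head of $J$.

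**Proposition 2.2.** *Let $J$ be separable, and let $\langle a,b,c,d\rangle$ have $(a,b)\in J$. Then $a\in A$, $b\in B'$, $c\in B$ and $d\in A'$. Every neighbour of $a$ outside $B'$ is complete to $B'$. Moreover, the path does not extend to an induced $P_5$.*

**Proof:** Each vertex of $B$ is adjacent to all heads of $J$, and each vertex of $B'$ to all tails. As $a\not\sim d$, the first statement follows. A neighbour of $a$ outside $B'$ lies in $A\cup B$ or is complete to $S$, which proves the second. Hence every neighbour of $a$ is adjacent to $b$ or $c$. By symmetry the same holds for $d$. ∎

Whenever $I,J$ are non-separable implication classes such that $I\cup J$ contains a circuit, we merge $I$ with $J^{-1}$. The *extended classes* are the classes of the equivalence relation on $Z_G$ generated by $\equiv$ and these mergers. The inverse of an extended class is an extended class. Each separable implication class is an extended class by itself.

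**Proposition 2.3.** *No extended class of a coalition graph contains a circuit.*

**Proof:** In a coalition ordering, each implication class points entirely forward or entirely backward. If $I\cup J$ contains a circuit, then $I$ and $J$ point in opposite directions. So each extended class also points entirely in one direction. ∎

Call $G$ *consistent* if no extended class contains a circuit. **From here to the end of Section 4, $G$ is consistent.** In particular, no implication class or extended class equals its inverse. For an extended class $K$ we call $K\cup K^{-1}$ a *colour*. Each wing has one colour, and the two wings of a $P_4$ have the same colour.

If $w,x,y,z$ is an induced path of the complement $\overline G$, then $\langle y,w,z,x\rangle$ is a path of $G$. Hence
$$(w,y)\equiv(x,z).\tag{1}$$

**Proposition 2.4.** *The graph $\overline G$ has no induced cycle of length at least five. In particular, $G$ has no induced $C_5$.*

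**Proof:** For such a cycle $p_1p_2\cdots$, all pairs $(p_i,p_{i+2})$ lie in one implication class by (1). These pairs contain a circuit. ∎

We name the vertices of an induced $P_5$ by digits. The path $\langle1,2,3,4,5\rangle$ is *bichromatic* if $I=[1,2]=[3,4]$ and $J=[2,3]=[4,5]$ have different colours. Its *inner edges* are the two edges at vertex 3. Both classes are non-separable by Proposition 2.2, so $I\cup J$ contains no circuit. The *type* of a vertex is the list of its neighbours on the path.

**Lemma 2.5.** *With respect to a bichromatic $P_5$, every vertex $v$ has type $\emptyset$, type $12345$, or one of the following types.*

| type | name | pairs in $I$ | pairs in $J$ |
|---|---|---|---|
| 2, 12 | twin of 1 | $(v,2)$ | |
| 13, 123 | twin of 2 | $(1,v)$ | $(v,3)$ |
| 24, 234 | twin of 3 | $(v,4)$ | $(2,v)$ |
| 35, 345 | twin of 4 | $(3,v)$ | $(v,5)$ |
| 4, 45 | twin of 5 | | $(4,v)$ |
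| 1 | | | $(v,1)$ |
| 5 | | $(5,v)$ | |
| 23 | | | $(v,3)$ |
| 34 | | $(3,v)$ | |
| 134 | | $(4,v)$ | $(1,v)$ |
| 235 | | $(v,5)$ | $(v,2)$ |
| 1234 | | | $(1,v),(2,v)$ |
| 2345 | | $(v,4),(v,5)$ | |

**Proof:** The pairs come from Proposition 2.1 and, where present, from the paths $\langle v,1,2,3\rangle$, $\langle3,4,5,v\rangle$, $\langle1,v,4,5\rangle$ and $\langle1,2,v,5\rangle$. Twelve types must be excluded.

Types 14, 25, 125 and 145 give an induced $C_5$. The following paths give one wing both colours:

- $\langle v,3,2,1\rangle$ and $\langle v,3,4,5\rangle$ for type 3;
- $\langle1,v,4,3\rangle$ and $\langle1,v,4,5\rangle$ for type 124;
- $\langle1,v,3,4\rangle$ and $\langle1,v,5,4\rangle$ for types 135 and 1235.

Types 245 and 1345 are symmetric to 124 and 1235. Finally, for types 15 and 1245 the pairs $(5,v),(v,1)$ lie in $I\cup J$ and complete a circuit. For type 15 use $\langle3,4,5,v\rangle$ and $\langle v,1,2,3\rangle$. For type 1245 use $\langle3,2,v,5\rangle$ and $\langle1,v,4,3\rangle$. ∎

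Each vertex of the path counts as its own twin. Replacing a vertex by a twin gives a bichromatic $P_5$ with the same classes $I,J$. A vertex $v$ of type 134 or 235 gives the bichromatic path $\langle2,1,v,4,5\rangle$ or $\langle1,2,v,5,4\rangle$, respectively.

**Lemma 2.6.** *The following hold for a bichromatic $P_5$.*

1. *If some vertex has type 2345, then no vertex has type 1234 or 134.*
2. *Every vertex of type 23 or 34 is adjacent to every vertex of type 1234 or 2345.*
3. *Let $u$ have type 2345 or 12345, and let $q\not\sim u$. Then $q$ is not a twin of 3 and does not have type 134 or 235. If $q$ is a twin of 2 or of 4, then $u$ has type 2345, and the replacement changes this type to 345 or 235, respectively.*

**Proof:** Let $s$ have type 2345. If $v$ has type 1234, then $\langle1,v,s,5\rangle$ or $\langle1,v,4,s\rangle$ gives $I$ and $J$ the same colour. If $v$ has type 134, then $s$ has the excluded type 145 or 1345 on $\langle2,1,v,4,5\rangle$. This proves statement 1.

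If $v$ has type 23 or 34 and $v\not\sim s$, then $\langle v,3,s,5\rangle$ gives $(v,3)\in I$, contrary to the table. Symmetry completes the proof of statement 2.

For statement 3, apply Lemma 2.5 to $u$ and the bichromatic $P_5$ obtained from $q$ as described above. ∎

**Lemma 2.7.** *If the mid-edge of $\langle a,b,c,d\rangle$ is a wing whose colour differs from that of $ab$, then it is an inner edge of a bichromatic $P_5$.*

**Proof:** By symmetry, $bc$ has a witness $\langle b,c,p,r\rangle$. If $a$ is adjacent to neither $p$ nor $r$, take $\langle a,b,c,p,r\rangle$. If $a$ is adjacent to just one of them, we obtain $(b,a)\equiv(b,c)$ or an induced $C_5$. If $a$ is adjacent to both, then $d\not\sim r$ because there is no induced $C_5$, and we take $\langle r,a,b,c,d\rangle$. ∎

## 3 The Triangle Lemma for suns

A *sun* consists of an independent set $a_1,a_2,a_3$ and a clique $b_1,b_2,b_3$, with $a_i\sim b_j$ exactly when $i\ne j$. For $i\ne j$ it contains the path $\langle a_i,b_j,b_i,a_j\rangle$. Put
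$$I_{ij}=[a_i,b_j]=[b_i,a_j],$$
so that $I_{ji}=I_{ij}^{-1}$. It helps to view a sun as a triangle whose corners are the three non-edges $a_ib_i$. The sun is *rainbow* if its six classes $I_{ij}$ are distinct.

The *type* of a vertex $v$ with respect to a sun is a word $\tau_1\tau_2\tau_3$. The letter $\tau_i$ is $\mathsf0$, $\mathsf a$, $\mathsf b$ or $\mathsf f$ according as $v$ is adjacent to neither of $a_i,b_i$, to $a_i$ only, to $b_i$ only, or to both.

- We call $v$ a *twin of $a_i$* if $\tau_i\in\{\mathsf0,\mathsf a\}$ and the other two letters are $\mathsf b$. Then $(v,b_j)\in I_{ij}$ for $j\ne i$.
- We call $v$ a *twin of $b_i$* if $\tau_i\in\{\mathsf0,\mathsf b\}$ and the other two letters are $\mathsf f$. Then $(v,a_j)\in I_{ij}$ for $j\ne i$.

Replacing a vertex by a twin gives a sun with the same classes.

**Lemma 3.1.** *Suppose that $I_{23}\notin\{I_{12},I_{21},I_{13},I_{31}\}$ and $I_{12}\ne I_{31}$. Then each vertex $v$ satisfies one of the following:*

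- *$v$ is a twin of a vertex of the sun, or has type $\mathsf{000}$, $\mathsf{bbb}$ or $\mathsf{fff}$;*
- *$I_{12}=I_{13}$, and $v$ has type $\mathsf{b00}$, $\mathsf{ba0}$, $\mathsf{b0a}$, $\mathsf{fbb}$ or $\mathsf{aff}$.*

*For type $\mathsf{fbb}$ we have $(a_1,v)\in I_{12}$, and for type $\mathsf{aff}$ we have $(v,a_1)\in I_{12}$.*

**Proof:** Two letters $\mathsf a$ would give an induced $C_5$. Proposition 2.1 gives rules (a)–(c) below, and the path $\langle a_i,b_j,a_1,v\rangle$ gives (d).

- (a) If $\tau_i=\mathsf b$ and $\tau_j\in\{\mathsf0,\mathsf a\}$, then $(b_i,v)\in I_{ij}$.
- (b) If $\tau_i=\mathsf f$ and $\tau_j\in\{\mathsf0,\mathsf b\}$, then $(a_i,v)\in I_{ij}$.
- (c) If $\tau_i=\mathsf f$ and $\tau_j=\mathsf a$, then $(a_j,v)\in I_{ij}$.
- (d) If $\{i,j\}=\{2,3\}$, $v\sim a_1$ and $v\not\sim a_i,b_j$, then $(a_1,v)\in I_{ij}$.

The hypotheses are symmetric in 2 and 3, so it suffices to consider the following values of $\tau_2\tau_3$.

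*Value $\mathsf{00}$.* By (d), $v\sim a_1$ would give $I_{23}=I_{32}$. If $\tau_1=\mathsf b$, then (a) gives $I_{12}=I_{13}$.

*Values $\mathsf{bb}$, $\mathsf{ff}$.* Here $v$ is a twin of $a_1$ or $b_1$, or has type $\mathsf{bbb}$, $\mathsf{fff}$, $\mathsf{fbb}$ or $\mathsf{aff}$. For the last two types, (b) and (c) give the assertions.

*Values $\mathsf{b0}$, $\mathsf{ba}$.* We have $(b_2,v)\in I_{23}$. If $\tau_1\in\{\mathsf0,\mathsf a\}$, this pair also lies in $I_{21}$. If $\tau_1=\mathsf f$, then $(a_1,v)$ lies in $I_{12}$ and $I_{23}$ by (b) and (d). So $v$ is a twin of $a_3$.

*Values $\mathsf{f0}$, $\mathsf{fb}$.* We have $(a_2,v)\in I_{23}$. If $\tau_1\in\{\mathsf0,\mathsf b\}$, this pair also lies in $I_{21}$. If $\tau_1=\mathsf a$, it lies in $I_{31}$ by $\langle a_3,b_1,a_2,v\rangle$. So $v$ is a twin of $b_3$.

*Value $\mathsf{fa}$.* If $\tau_1=\mathsf f$, then (c) gives $I_{13}=I_{23}$. If $\tau_1\in\{\mathsf0,\mathsf b\}$, then $(a_2,v)$ lies in $I_{21}$ by (b) and in $I_{13}$ by $\langle a_1,b_3,a_2,v\rangle$. So this value does not occur.

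*Value $\mathsf{a0}$.* If $\tau_1=\mathsf f$, then $(a_1,v)$ lies in $I_{13}$ and $I_{32}$ by (b) and (d). If $\tau_1=\mathsf0$, then $\langle a_1,b_3,a_2,v\rangle$ and $\langle a_3,b_1,a_2,v\rangle$ give $I_{13}=I_{31}$. So $v$ has type $\mathsf{ba0}$, and (a) gives $I_{12}=I_{13}$. ∎

**Lemma 3.2 (The Triangle Lemma).** *Given a rainbow sun, let $\langle a_2',b_3',b_2',a_3'\rangle$ be any path with $(a_2',b_3')\in I_{23}$. Then $a_1,a_2',a_3',b_1,b_2',b_3'$ form a sun with the same classes $I_{ij}$.*

**Proof:** Any two $P_4$'s of a class are joined by a sequence of $P_4$'s in which consecutive members share a wing. By induction and the symmetry between 2 and 3, it suffices to consider a witness of $a_2b_3$. Let $c$ be its near vertex and $d$ its far vertex. By Lemma 3.1, $d$ has type $\mathsf{000}$ or is a twin of $a_3$. Also, $c$ has type $\mathsf{bbb}$ or is a twin of $a_1$, $a_2$, $b_2$ or $b_3$.

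Suppose that $d$ has type $\mathsf{000}$. If $c$ has type $\mathsf{bbb}$, then $\langle a_2,b_3,c,d\rangle$ and $\langle a_3,b_2,c,d\rangle$ give $I_{23}=I_{32}$. Otherwise put $c$ in place of its twin. Then $d$ has exactly one neighbour in a rainbow sun, contrary to Lemma 3.1.

So $d$ is a twin of $a_3$, and we replace $a_3$ by $d$. Among the possibilities listed for $c$, only a twin of $b_2$ is adjacent to $a_3$. Replacing $b_2$ by $c$ gives the required sun. ∎

**Corollary 3.3.** *In a rainbow sun, every class $I_{ij}$ is separable, and $I_{ij}$ and $I_{ik}$ have the same tails whenever $\{i,j,k\}=\{1,2,3\}$.*

**Proof:** Let $A,B,A',B'$ collect the vertices $a_2',b_2',a_3',b_3'$, respectively, of all the paths in Lemma 3.2. Take the corner $a_2'b_2'$ from one such path and the corner $a_3''b_3''$ from another. The second path forms a rainbow sun with $a_1b_1$. Apply Lemma 3.2 to this sun and to the path $\langle a_1,b_2',b_1,a_2'\rangle$ of class $I_{12}$. It shows that $\langle a_2',b_3'',b_2',a_3''\rangle$ is a path of class $I_{23}$. Hence the four sets are disjoint, and the first two conditions for separability hold.

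By Lemma 3.1, a vertex outside the four sets has $\tau_2=\tau_3\in\{\mathsf0,\mathsf b,\mathsf f\}$ in each of these suns. As the two corners can be changed independently, this letter is the same in all of them. This gives the third condition.

Finally, Lemma 3.2 shows that every tail of $I_{23}$ is a tail of $I_{21}$. The remaining assertions follow by symmetry. ∎

**Lemma 3.4.** *If the class $I_{23}$ of a sun is separable, then $I_{21}\ne I_{13}$.*

**Proof:** Let $J=I_{23}$ have sets $A,B,A',B'$ with union $S$. By Proposition 2.2, these sets contain $a_2,b_2,a_3,b_3$, respectively. Suppose that $K=I_{21}=I_{13}$. The vertex $a_1$ is both a head and a tail of $K$, so $K\ne J,J^{-1}$. If $a_1$ or $b_1$ were in $S$, then $J$ would contain one of $(a_1,b_3)$, $(b_2,a_1)$, $(b_1,a_3)$, $(a_2,b_1)$. These pairs lie in $K$, so $a_1,b_1\notin S$.

Call a path $\langle a,y,b,x\rangle$ of class $K=[a,y]$ *anchored* if
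$$y\in B',\qquad x\in A',\qquad a,b\notin S,\qquad [a,b_2]=K^{-1}.$$
Then $b$ is complete to $S$, and the neighbours of $a$ in $S$ are those in $B\cup B'$. Hence $[b,a_2]=[a,b_2]$. The path $\langle a_1,b_3,b_1,a_3\rangle$ is anchored. We show that every $P_4$ sharing a wing with an anchored path is anchored. It follows that all heads of $K$ lie in $S$, which is false for $a_1$.

Consider a witness of $bx$ or $ay$, with near vertex $c$ and far vertex $d$. At least one of $c,d$ lies in $S$. Otherwise we could replace $x$ by $a_2$, or $y$ by $b_2$, in the witness and obtain $K=K^{-1}$.

For the wing $bx$ we have $d\notin S$, since $d\not\sim b$. So $c\in S$, $c\sim b$ and $c\not\sim x$. Since $d\sim c$ and $d\not\sim x$, we have $c\in B\cup B'$, and hence $c\in B'$. Thus $\langle d,c,b,x\rangle$ is anchored.

For the wing $ay$, if $d\notin S$, then $d$ has no neighbour in $S$ and so $c\notin S$, a contradiction. Hence $d\in S$, and $d\not\sim a,y$ gives $d\in A'$. Now $c\notin A$ because $c\sim d$. Also $c\notin B$, because $c$ is not adjacent to both $a$ and $y$. If $c\in A'\cup B'$, then replacing $a$ by $a_2$ in the witness gives $K=J$. So $c\notin S$, the vertex $c$ is complete to $S$, and $\langle a,y,c,d\rangle$ is anchored. ∎

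An *orientation* is a union $D$ of extended classes containing exactly one of $K,K^{-1}$ for each extended class $K$. We regard $D$ as a digraph and write $x\to y$ for $(x,y)\in D$. A sun is *directed* if its six wings form a directed cycle. The orientation is *good* if it has no directed triangle and no directed sun.

Number the vertices of $G$ arbitrarily, and let $\mu(J)$ be the least tail of $J$. For separable $J$ we have $\mu(J)\neq\mu(J^{-1})$.

**Theorem 3.5.** *Let $D$ be an orientation in which every separable class $J\subseteq D$ satisfies $\mu(J)<\mu(J^{-1})$. Then $D$ is good.*

**Proof:** By the definition of extended classes, the union of two non-separable implication classes in $D$, equal or not, contains no circuit.

Suppose that $x\to y\to z\to x$. Let $x',y',z'$ be far vertices of witnesses of $yz,zx,xy$, respectively. Then $x\sim x'$, for otherwise Proposition 2.1 gives $x\to z$ or $y\to x$. Likewise $y\sim y'$ and $z\sim z'$. If $x',y',z'$ are pairwise nonadjacent, then
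$$(x',x)\equiv(y,y')\equiv(z',z)\equiv(x,x'),$$
which is impossible. So we may assume $y'\sim z'$.

The paths $\langle x,y,y',z'\rangle$ and $\langle x,z,z',y'\rangle$ give $[z,x]=[x,y]$, and this class is not separable. Hence $J=[y,z]$ is separable. By symmetry, assume $y\in A$ and $z\in B'$. By Proposition 2.2, $y'\in B'$ because $y'\not\sim z$, and then $x\in B'$ because $x\not\sim y'$. This gives $y\to x$, a contradiction.

Suppose next that a sun has $I_{12},I_{23},I_{31}\subseteq D$. If it is rainbow, Corollary 3.3 gives
$$\mu(I_{12})<\mu(I_{21})=\mu(I_{23})<\mu(I_{32})=\mu(I_{31})<\mu(I_{13})=\mu(I_{12}),$$
which is absurd. Otherwise we may assume $I_{31}=I_{12}$. This class is not separable, and neither is $I_{23}$ by Lemma 3.4. Their union contains a circuit, a contradiction. ∎

## 4 Shortest directed cycles

**Theorem 4.1.** *Every good orientation of a consistent graph is acyclic.*

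The proof takes four lemmas. Throughout, $D$ is a good orientation and $C$ is a shortest directed cycle of $D$, so its length $k$ is at least four. The reverse of a good orientation is good, and we use this symmetry freely. Two facts are used constantly.

- **(C1)** Every wing joining two vertices of $C$ is an arc of $C$.
- **(C2)** A vertex of $C$ adjacent to both ends of an arc of $C$ is adjacent to the far vertex of every witness of that arc.

Fact (C1) holds because $C$ is shortest. If (C2) failed, Proposition 2.1 would give a vertex of $C$ two in-neighbours or two out-neighbours on $C$, contrary to (C1).

**Lemma 4.2.** *Let $a,b$ be nonadjacent vertices of $C$, and let $b\to y_1\to\dots\to y_r\to a$ be part of $C$. Suppose that each $y_i$ is adjacent to both or neither of $a,b$. Then there are no adjacent vertices $q,q'$ with*
$$q\sim b,\quad q\not\sim a,y_r,\qquad q'\sim a,\quad q'\not\sim b,y_1.$$

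**Proof:** Suppose that $q,q'$ exist. Let $W$ be the set of common neighbours of $a$ and $b$. It contains $y_1$ and $y_r$. These two vertices lie in different components of $\overline G[W]$. Otherwise, take a shortest $q'$–$q$ path of $\overline G$ with interior in $W$. Together with $a$ and $b$, it would form a cycle contradicting Proposition 2.4.

If $y_j,y_{j+1}\in W$, then by (C2) a far vertex for this arc lies in $W$. It is a common neighbour of $y_j$ and $y_{j+1}$ in $\overline G$. Hence there is a least $i$ with $y_i\notin W$, and $2\le i<r$. Put $y=y_i$ and $z=y_{i-1}$. Then $y\not\sim a,b$, and $az$ is not a wing by (C1).

Take a shortest path $q'=p_1,p_2,\dots,p_l=z$ of $\overline G$ with $p_2,\dots,p_l\in W$. By the preceding paragraph, it exists and $l\le2i-2$. Put $p_{-1}=a$ and $p_0=b$. Then $p_{-1},p_0,\dots,p_l$ is an induced path of $\overline G$, and so is $a,b,q',y_1$. As $b\to y_1$, equation (1) gives
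$$p_j\to p_{j+2}\qquad(-1\le j\le l-2).$$

The part of $C$ from $a$ to $z$ has at least $i+1$ arcs, and $k\ge i+3$. So $D$ has no walk from $a$ to $z$ with at most $i$ arcs, and no closed walk with at most $i+1$ arcs. We call such walks *short*. In particular, $l$ is even, since otherwise $a\to p_1\to p_3\to\dots\to z$ is short.

Let $j$ be the largest index with $y\not\sim p_j$, so that $0\le j<l$. Suppose first that $j\ge1$. Applying (1) to $a,y,p_j,p_{j+1}$ gives $(a,p_j)\equiv(y,p_{j+1})$.

- If $j=l-1$, then $p_{l-1}\to a$, and $a\to p_1\to\dots\to p_{l-1}\to a$ is short.
- If $j\le l-2$, then (1) applied to $y,p_j,p_{j+1},p_{j+2}$ gives $y\to p_{j+1}$, and hence $a\to p_j$. For even $j$, the walk $a\to p_j\to\dots\to z$ is short. For odd $j$, the walk $y\to p_{j+1}\to\dots\to z\to y$ is short.

So $j=0$, and (1) applied to $y,b,p_1,p_2$ gives $y\to p_1$. Put $w=p_{l-1}$. It is adjacent to $y$ and $a$ but not to $z$, and it is reached from each of $y$ and $a$ in $l/2$ steps. Thus $w\to y$ is impossible, and so is a walk $w\to d\to a$ for any $d$.

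Take a witness of $zy$, with near vertex $c$ and far vertex $d$. Suppose that $a\sim d$. Then $\langle y,z,a,d\rangle$ gives $d\to a$. If $w\sim d$, then $\langle z,y,w,d\rangle$ gives $w\to d$. If $w\not\sim d$, then $\langle y,w,a,d\rangle$ gives $w\to y$. Both are impossible, so $a\not\sim d$.

Since $az$ is not a wing, none of
$$\langle d,w,a,z\rangle,\quad\langle a,z,y,c\rangle,\quad\langle z,a,c,d\rangle,\quad\langle a,z,c,d\rangle$$
occurs. Hence $w\not\sim d$, the witness is $\langle y,z,c,d\rangle$, and $a\sim c$. Also $w\not\sim c$, as otherwise $\langle y,w,c,d\rangle$ gives $w\to y$. Now $\langle w,y,z,c\rangle$ shows that $wy$ is a wing, so $y\to w$ and $c\to z$. The path $\langle y,w,a,c\rangle$ gives $a\to c$. Thus $a\to c\to z$ is short, a contradiction. ∎

**Lemma 4.3.** *No arc of $C$ is an inner edge of a bichromatic $P_5$.*

**Proof:** Suppose otherwise. By symmetry, $2\to3$ is an arc of $C$, so $J\subseteq D$ in the notation of Lemma 2.5. Call the $P_5$ *directed* if $I\subseteq D$, and *alternating* otherwise. Let $x\to2\to3\to t$ be part of $C$. By (C1) and Lemma 2.5:

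- $x$ is a twin of 1 or has type 235, 2345 or 12345;
- $t$ is a twin of 4 or has type 34, 134, 2345 or 12345.

These lists remain valid when 1 or 4 is replaced by a twin.

Suppose that $x$ has type 2345 or 12345, and let $q$ be a far vertex for $x\to2$. Then $q\sim3$ and $q\not\sim2,x$. By Lemma 2.6(3) and (C1), $q$ has type 34 or is a twin of 4. In the latter case we replace 4 by $q$. So we can always arrange that

$(*)$ $x$ is a twin of 1, or has type 235, or has type 2345 or 12345 and a non-neighbour $q$ of type 34.

*Step 1. The $P_5$ is alternating exactly when $t$ has type 2345 or 12345. In that case we may assume that $t$ has type 2345 and that 1 is a far vertex for $3\to t$.*

If $t$ is a twin of 4 or has type 34, then $(3,t)\in I$, so $I\subseteq D$. If $t$ has type 134 and $I^{-1}\subseteq D$, then $3\to t\to4\to3$ is a directed triangle.

Now let $t$ have type 2345 or 12345. A far vertex for $3\to t$ is adjacent to 2 but not to 3 or $t$. By Lemma 2.6(3) it is a twin of 1, and we rename it 1. Let $p$ be the near vertex of this witness.

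If $p\sim t$ and $p\not\sim3$, then $p$ has type 1 or 12. We obtain $\langle3,t,p,1\rangle$ and $\langle4,t,p,1\rangle$.

If $p\sim3$ and $p\not\sim t$, then $p$ is not a twin of 2, since $\langle p,3,t,5\rangle$ would give $(t,5)\in J$. By Lemma 2.6(1), $p$ has type 12345. We obtain $\langle t,3,p,1\rangle$ and $\langle t,4,p,1\rangle$.

In both cases $(t,3)\equiv(t,4)\in I$, so $I^{-1}\subseteq D$.

*Step 2. The $P_5$ is not alternating.*

Suppose it is. Apply Step 1 and then arrange $(*)$. If $x$ is a twin of 1, then $2\to x$, which is false. If $x$ has type 235, then $t\sim x$ by Lemma 2.6(3), and (C2) gives $x\sim1$, which is also false. In the last case of $(*)$ we have $q\to3$, so $\langle q,3,x,5\rangle$ gives $x\to5$. Also $5\to t$. The walk $x\to5\to t$ shortens $C$, a contradiction.

*Step 3. The path $x,2,3,t$ is induced.*

We now have $I\subseteq D$. If $x$ had type 235, then $x\to2$ would be an inner edge of the alternating path $\langle1,2,x,5,4\rangle$, contrary to Step 2.

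In the last case of $(*)$ we have $3\to q$, so $\langle q,3,x,5\rangle$ gives $5\to x$. Hence $x$ has type 12345. The paths $\langle q,3,x,1\rangle$, $\langle q,4,x,1\rangle$ and $\langle q,4,x,2\rangle$ then give $(q,3)\equiv(x,2)$, a contradiction.

So $x$ is a twin of 1, and we rename it 1. Type 134 for $t$ would give $x\to t$, contrary to (C1). Thus $t$ is a twin of 4 or has type 34.

*Step 4. Conclusion.*

Extend $x,2,3,t$ to a maximal induced subpath $R=\langle v_1,\dots,v_h\rangle$ of $C$, with $h\ge4$. Its arcs lie alternately in $I$ and $J$. If $h\ge5$, take $\langle v_1,\dots,v_5\rangle$ as our $P_5$, exchanging the names $I,J$ if necessary. If $h=4$ and $t$ is a twin of 4, replace 4 by $t$. Thus $(v_1,v_2,v_3)=(1,2,3)$, and either $v_4=4$, or $h=4$ and $v_4$ has type 34. Let $u\to v_1$ and $v_h\to u'$ be arcs of $C$.

We claim that each vertex $y$ of $C-R$ is complete or anticomplete to $R$. By (C1), its type is $\emptyset$, 1, 5, 4, 45, 2345 or 12345. For type 2345, Lemma 2.6(2) gives $y\sim v_4$, and $\langle1,2,y,v_4\rangle$ contradicts (C1). If $y$ has type 12345, then it is complete to $R$, since a first non-neighbour $v_j$ would give $v_{j-3}\to y$.

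In the remaining cases $y\not\sim v_2,v_3$. If $j\ge4$ is least with $y\sim v_j$, then $v_j\to y$, so $j=h$ and $y=u'$. By maximality, $R$ and $y$ then induce a cycle of length at least five. Its arcs all lie in $I\cup J$, which is impossible. If $v_1$ is the only neighbour of $y$ in $R$, then $y\to v_1$, contrary to maximality. This proves the claim. In particular, $u$ and $u'$ are complete to $R$ and have type 12345.

Let $q$ and $q'$ be far vertices for $u\to v_1$ and $v_h\to u'$, respectively. By (C2), $q\sim v_2$ and $q'\sim v_{h-1}$. We show that
$$q\sim v_4,\qquad q'\sim v_2,\qquad q'\sim v_{h-3}.\tag{2}$$
For $h\ge5$, a failure gives $\langle q,v_2,u,v_4\rangle$ or $\langle q',v_{h-1},u',v_j\rangle$ with $j\in\{2,h-3\}$, contrary to (C1).

Let $h=4$ and $u^*\in\{u,u'\}$. A vertex $w\not\sim u^*$ of type 2 or 23 has $w\to2$. For type 23 this follows from $\langle w,2,u^*,5\rangle$ and $\langle w,3,u^*,5\rangle$. Hence $w\sim v_4$, as otherwise $\langle w,2,u^*,v_4\rangle$ gives $u^*\to v_4$. Vertices of type 2345 are also adjacent to $v_4$.

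By Lemma 2.6(3), $q$ has type 2, 23 or 2345, so $q\sim v_4$. Since $q'\not\sim v_4$, the same lemma leaves the types 34, 1234 and 12345 for $q'$. For type 34, the path $\langle q',3,u',1\rangle$ would give $1\to u'$. This proves (2).

Now $\langle v_1,u,v_4,q\rangle$ and $\langle v_1,v_2,q,v_4\rangle$ give $(u,v_1)\equiv(v_1,v_2)$. Symmetrically, $(v_h,u')\equiv(v_{h-1},v_h)$. If $u=u'$, then $C$ would be a circuit in $I\cup J$. So $u\ne u'$, and neither $uv_h$ nor $u'v_1$ is a wing. Thus $\langle q,v_2,u,v_h\rangle$ and $\langle q',v_{h-1},u',v_1\rangle$ do not occur, which gives $q\sim v_h$ and $q'\sim v_1$.

The paths $\langle q,v_h,u,v_1\rangle$ and $\langle v_h,u',v_2,q'\rangle$ give $q\to v_h$ and $v_2\to q'$. Therefore $\langle v_h,q,v_2,q'\rangle$ does not occur, and so $q\sim q'$. This contradicts Lemma 4.2 with $a=v_1$ and $b=v_h$. ∎

Lemma 4.3 applies to every shortest directed cycle. With Lemma 2.7 it gives a third fact.

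- **(C3)** If an arc of $C$ is the mid-edge of a $P_4$, then it has the colour of the wings of that $P_4$.

**Lemma 4.4.** *If $x\to y\to z$ is part of $C$ and $x\not\sim z$, then $xy$ and $yz$ have the same colour.*

**Proof:** Suppose not, and let $u\to x$ and $z\to u'$ be arcs of $C$. By (C3),
$$\text{there is no path of the form }\langle x,y,z,r\rangle\text{ or }\langle r,x,y,z\rangle.\tag{3}$$
For a witness $\langle y,x,p,r\rangle$, statement (3) would give $z\sim p$ and $z\not\sim r$, and then $(y,z)\equiv(y,x)$. So $xy$ has a witness $\langle x,y,p,r\rangle$. Here $z\not\sim r$ by (3), and $z\sim p$ because the colours differ. Likewise, $yz$ has a witness $\langle z,y,p',r'\rangle$ with $x\sim p'$ and $x\not\sim r'$.

*Case 1: $p'\not\sim r$ and $p\not\sim r'$.*

If $p\sim p'$, then $\langle x,p',p,r\rangle$, $\langle x,p',p,z\rangle$ and $\langle z,p,p',r'\rangle$ give $(x,y)\equiv(y,z)$. So $p\not\sim p'$, and $r\not\sim r'$ because there is no induced $C_5$. Thus $\langle r',p',y,p,r\rangle$ is a bichromatic $P_5$, which we rename $\langle1,2,3,4,5\rangle$. Its classes $I=[y,z]$ and $J=[x,y]$ lie in $D$. The vertex $x$ has type 23, and $z$ has type 34.

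Suppose that $u\not\sim3$. Then $u\sim z$ by (3). If $u\sim5$, then $\langle5,u,x,3\rangle$ and $\langle5,u,z,3\rangle$ give $(x,y)\equiv(z,y)$. If $u\not\sim5$, then $\langle x,u,4,5\rangle$ or $\langle u,z,4,5\rangle$ gives $x\to u$ or $u\to z$. All of these are impossible.

So $u\sim3$, and $u\sim5$ by (C2). By (C1), $u$ is not a twin of 4. Nor does it have type 235, since $u\to2\to3$ would give a shortest cycle contradicting Lemma 4.3. Hence $u$ has type 2345 or 12345.

Let $q$ be a far vertex for $u\to x$, so that $q\sim3$ and $q\not\sim u,x$. It is not a twin of 2 or 4, because the replacement would give $u$ one of the types just excluded. By Lemma 2.6(2) and (3), $q$ has type 34, 23 or 12345.

- Let $q$ have type 34. Then $\langle q,3,u,5\rangle$ gives $5\to u$, so $u$ has type 12345. The paths $\langle q,3,u,1\rangle$, $\langle q,4,u,1\rangle$ and $\langle q,4,u,x\rangle$ give $q\to3$, a contradiction.
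- Let $q$ have type 23. Then $\langle q,3,u,5\rangle$ gives $u\to5$. Also $q\not\sim z$, or else $\langle1,2,q,z\rangle$ and $\langle q,z,4,5\rangle$ give $I=J$. If $u\not\sim z$, then $\langle z,3,u,5\rangle$ gives $5\to u$. If $u\sim z$, then $\langle q,2,u,5\rangle$ and $\langle q,2,u,z\rangle$ give $u\to z$. Both are impossible.

So $q$ has type 12345. The paths $\langle x,3,q,1\rangle$, $\langle x,3,q,5\rangle$ and $\langle x,2,q,5\rangle$ give $(q,1),(x,2)\in J$. Hence $\langle z,3,q,1\rangle$ does not occur, so $q\sim z$. Then $\langle x,2,q,z\rangle$ gives $(q,z)\in J$.

Symmetrically, there is a vertex $q'$ of type 12345 with $q'\not\sim z$ and $(x,q')\in I$. According as $q\sim q'$ or not, $\langle x,q',q,z\rangle$ or $\langle x,q',1,q\rangle$ gives $I$ and $J$ the same colour, a contradiction.

*Case 2: $p'\sim r$ or $p\sim r'$.*

By symmetry, assume $p'\sim r$. If $p\not\sim p'$, then $\langle x,p',r,p,z\rangle$ is bichromatic and $y$ has the excluded type 1245 on it. So $p\sim p'$, and we have a sun with
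$$(a_1,a_2,a_3)=(x,r,z),\qquad(b_1,b_2,b_3)=(p,y,p').$$
Here $I_{12},I_{23}\subseteq D$. As the sun is not directed, $I_{13}\subseteq D$. After reversing $D$ and exchanging the indices 1 and 3 if necessary, $I_{13}$ and $I_{23}$ have different colours. Thus Lemma 3.1 applies. Type $\mathsf{b0a}$ does not occur, by (3).

By (C1), a vertex of $C$ other than $x,y,z$ is not a twin of $a_1,a_3,b_1,b_2$ or $b_3$, and does not have type $\mathsf{fbb}$. If it is adjacent to $x$ or $z$, it therefore has type $\mathsf{fff}$ or $\mathsf{aff}$ and is adjacent to both.

Let $u^*\in\{u,u'\}$ and $e\not\sim u^*$. Then $e$ is not a twin of $a_1$, $a_3$ or $b_3$. Indeed, after the replacement, $u^*$ would be a twin of $b_1$, a twin of $b_3$, or of a type not listed in Lemma 3.1. The first two possibilities give $u^*\to z$ or $x\to u^*$, contrary to (C1).

Suppose that $e$ has type $\mathsf{bbb}$. Then $\langle z,u^*,b_3,e\rangle$ and (C1) give $z\to u^*$ and $b_3\to e$. We find the directed cycle
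$$x\to b_3\to e\to b_1\to z\to u^*\to x$$
as follows.

- If $u^*$ has type $\mathsf{fff}$, then $\langle x,u^*,b_1,e\rangle$ and (C1) supply the arcs $u^*\to x$ and $e\to b_1$. The six vertices form a directed sun.
- If $u^*$ has type $\mathsf{aff}$, then $(u^*,x)\in I_{12}=I_{13}$, and $\langle u^*,z,b_1,e\rangle$ gives $e\to b_1$. By (C3) applied to $\langle x,u^*,z,b_1\rangle$, all six arcs have the same colour. They form a circuit in one extended class.

Both are impossible, so $e$ does not have type $\mathsf{bbb}$.

Let $q$ and $q'$ be far vertices for $u\to x$ and $z\to u'$. Both are adjacent to $y$ by (C2). The only possibilities left by Lemma 3.1 are that $q$ is a twin of $b_1$ and that $q'$ has type $\mathsf{fbb}$. In particular, $q\sim z$ and $q'\sim x$. The same reasoning applies to the sun with $b_1$ replaced by $q$. So $q'$ has type $\mathsf{fbb}$ there too, and $q\sim q'$. This contradicts Lemma 4.2 with $a=x$ and $b=z$. ∎

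**Lemma 4.5.** *If $x\to y\to z$ is part of $C$ and $x\sim z$, then $xy$ and $yz$ have the same colour.*

**Proof:** Suppose that their colours $\alpha,\beta$ differ. Let $q$ and $s$ be far vertices for $xy$ and $yz$, respectively. By (C2), $q\sim z$ and $s\sim x$. If $q\sim s$, then $\langle y,x,s,q\rangle$ and $\langle y,z,q,s\rangle$ give $\alpha=\beta$. So we have a path $\langle s,x,z,q\rangle$. By symmetry, we may assume that the colour of its wings is not $\beta$.

Let $p$ be the near vertex of the chosen witness of $yz$. If this witness is $\langle z,y,p,s\rangle$, then either $\langle q,z,y,p\rangle$ contradicts (C3), or $\langle z,q,p,s\rangle$ gives $qz$ the colour $\beta$. So the witness is $\langle y,z,p,s\rangle$. By Proposition 2.1, $p$ is adjacent to $x$ and $q$, since neither $xy$ nor $qz$ has colour $\beta$. We obtain a sun with
$$(a_1,a_2,a_3)=(q,y,s),\qquad(b_1,b_2,b_3)=(x,p,z).$$
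Again $I_{12},I_{23},I_{13}\subseteq D$, and Lemma 3.1 applies. A vertex $v$ of type $\mathsf{ba0}$ would give $\langle q,z,y,v\rangle$, contrary to (C3).

Let $z\to t$ be the next arc of $C$. By (C1), $t$ is not a twin of $a_1,a_2,b_1$ or $b_3$. Type $\mathsf{aff}$ would give the directed triangle $t\to q\to z\to t$. So $t$ has type $\mathsf{bbb}$, $\mathsf{fbb}$ or $\mathsf{fff}$, or is a twin of $b_2$. In each case $t\sim x$.

Take a witness of $zt$, with near vertex $c$ and far vertex $d$. Then $d\sim x$ by (C2), and $d\not\sim z$. So $d$ has type $\mathsf{b00}$ or $\mathsf{b0a}$, or is a twin of $a_3$ or $b_3$.

Suppose that $d$ is a twin of $b_3$. Applying Lemma 3.1 with $b_3$ replaced by $d$ shows that $t$ has type $\mathsf{bbb}$ in the original sun. Then $\langle t,z,y,d\rangle$ and $y\to d$ give $t\to z$, a contradiction.

Hence $d\not\sim q,y$. By (C2), $t\not\sim y$, and Lemma 4.4 shows that $zt$ has colour $\beta$. If $t\sim q$, then $qt$ has colour $\alpha$. Since $q\not\sim d$, Proposition 2.1 would give $qz$ or $qt$ the colour $\beta$. So $t\not\sim q$.

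If the witness is $\langle z,t,c,d\rangle$, then either $\langle q,z,t,c\rangle$ contradicts (C3), or $\langle z,q,c,d\rangle$ gives $qz$ the colour $\beta$. So it is $\langle t,z,c,d\rangle$, and $d\to c$. As $q\to z$ and $y\to z$, neither $\langle q,z,c,d\rangle$ nor $\langle y,z,c,d\rangle$ occurs. Thus $c\sim q,y$.

If $c\not\sim x$, then $\langle t,x,d,c\rangle$ gives $tx$ the colour $\beta$, and $\langle t,x,y,c\rangle$ contradicts (C3). If $c\sim x$, then $\langle t,x,c,q\rangle$ and (C1) give $t\to x$ and $c\to q$. Also $x\to d$ by $\langle q,z,x,d\rangle$. Then
$$x\to d\to c\to q\to z\to t\to x$$
is a directed sun, a contradiction. ∎

**Proof of Theorem 4.1:** If $D$ had a directed cycle, then by Lemmas 4.4 and 4.5 all arcs of a shortest one would have the same colour. They would form a circuit in one extended class, contrary to consistency. ∎

## 5 Recognition of coalition graphs

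The results above allow all extended classes to be oriented without any search. Only the separable ones require a rule.

**Algorithm 1**

*Input:* a graph $G$ with numbered vertices.

*Output:* a coalition ordering of $G$, or the answer that none exists.

1. Compute the implication classes, determine which are separable, and compute the extended classes.
2. If some extended class contains a circuit, answer that $G$ is not a coalition graph.
3. Otherwise, form $D$ by choosing one of $K,K^{-1}$ for each extended class $K$. If $K$ is a separable implication class, choose the one with the smaller least tail. In all other cases choose arbitrarily.
4. Return a topological ordering of $(V,D)$.

**Theorem 5.1.** *Algorithm 1 is correct.*

**Proof:** A negative answer is correct by Proposition 2.3. Otherwise $G$ is consistent. The orientation $D$ is good by Theorem 3.5 and acyclic by Theorem 4.1. For every path $\langle a,b,c,d\rangle$, it contains either $(a,b)$ and $(c,d)$, or $(b,a)$ and $(d,c)$. Hence every topological ordering is a coalition ordering. ∎

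Proposition 2.3 and the proof just given yield the following characterization. It parallels those of comparability graphs [2, 4] and of semicomplete comparability digraphs [3].

**Theorem 5.2.** *For a graph $G$, the following are equivalent:*

1. *$G$ is a coalition graph;*
2. *no extended class of $G$ contains a circuit;*
3. *for every way of choosing one of $K,K^{-1}$ for each extended class $K$ that is not a separable implication class, some coalition ordering of $G$ has all chosen pairs pointing forward.* ∎

It remains to bound the running time. After deleting isolated vertices we have $n\le2m$, so an adjacency matrix can be built in $\mathcal O(m^2)$ time. Examining all pairs of edges gives, within the same bound, the implication classes and one $P_4$ for each class. There are at most $2m$ classes.

Let $\langle a,b,c,d\rangle$ have $(a,b)\in J$. By Proposition 2.2, the only candidates for the sets in the definition of separability are
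$$A=\{v:(v,b)\in J\},\qquad B=\{v:(v,d)\in J\},$$
$$A'=\{v:(c,v)\in J\},\qquad B'=\{v:(a,v)\in J\}.$$
The conditions can be checked in $\mathcal O(m)$ time by counting the neighbours of each vertex in each set.

Testing $I\cup J$ for a circuit takes $\mathcal O(|I|+|J|)$ time. Summed over all pairs of classes, this is $\mathcal O(m^2)$. The extended classes are then found as connected components, and Steps 2–4 take $\mathcal O(m)$ time.

**Theorem 5.3.** *In $\mathcal O(n+m^2)$ time one can decide whether a graph is a coalition graph and, if it is, find a coalition ordering.* ∎

## 6 Concluding remarks and open problems

We have shown that a coalition ordering exists unless a single extended class contains a circuit, and that one can be found in polynomial time. Our proof merges implication classes because their directions can depend on each other, as in the 6-cycle. We do not know whether merging is also needed in the statement of the characterization.

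**Problem 6.1.** *Is a graph a coalition graph whenever none of its implication classes contains a circuit?*

For $P_4$-comparability graphs, the $\mathcal O(n+m^2)$ bound of [16] was improved to $\mathcal O(nm)$ in [14].

**Problem 6.2.** *Can coalition graphs be recognized in $\mathcal O(nm)$ time?*

Theorem 5.2 does not give a list of obstructions like Gallai's list for comparability graphs [2].

**Problem 6.3.** *Determine the minimal forbidden induced subgraphs of coalition graphs.*
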